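# The exact complexity of biabduction and entailment in array separation logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brotherston, Gorogiannis and Kanovich showed that biabduction in array separation logic is NP-complete when the right-hand side does not quantify over the contents of memory cells. Without this restriction they proved only $\Pi_2^P$-hardness. We classify the problem completely by how many points-to atoms have quantified addresses or contents. Each case is complete for NP, NEXP, $\Sigma_2^{\rm EXP}$, $\Sigma_3^{\rm EXP}$ or the recursively enumerable sets. With quantifiers on both sides, biabduction is $\Sigma_2^0$-complete. We also classify entailment, closing the gap they left between $\Pi_2^P$ and coNEXP and showing that unrestricted entailment is undecidable.

## 1. Introduction

### 1.1 The problems

We use array separation logic (ASL) exactly as defined in [BGK]. Variables range over $\mathbb N$. Terms are linear expressions with natural coefficients, written in binary. A *symbolic heap* is a formula $\exists\mathbf z.\,\Pi:F$, where:

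- $\Pi$ is a **conjunction** of atoms $t=t'$, $t\ne t'$, $t\le t'$, $t<t'$;
- $F$ is a $*$-conjunction of atoms $\mathsf{emp}$, $v\mapsto w$, $\mathsf{array}(t,t')$.

Formulas are interpreted over a *stack* $s$ (a valuation) and a *heap* (a finite partial map $\mathbb N\rightharpoonup\mathbb N$). The atom $\mathsf{emp}$ describes the empty heap. The atom $v\mapsto w$ describes one cell with *address* $v$ and *datum* $w$. The atom $\mathsf{array}(t,t')$ holds if $t\le t'$ and the heap has domain $[t,t']$. The connective $*$ splits the heap into disjoint parts.

- **Biabduction.** Given satisfiable symbolic heaps $A,B$, are there symbolic heaps $X,Y$ such that $A*X$ is satisfiable and $A*X\models B*Y$?
- **Entailment.** Given $A,B$, does $A\models B$ hold?

Except in Theorem 3, $A$ is quantifier-free. For entailment this loses no generality.

We sort the atoms $v\mapsto w$ of $B$ into four kinds.

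| | no bound variable in $w$ | a bound variable in $w$ |
|---|---|---|
| **no bound variable in $v$** | plain | anchored read |
| **a bound variable in $v$** | probe | floating read |

Probes and floating reads are the *floating* atoms. We say that $B$ has *profile* $(a,p,r)$ if it has at most $a$ anchored reads, at most $p$ probes and at most $r$ floating reads. For example, "$x$ points to a buffer", $\exists y.\ x\mapsto y*\mathsf{array}(y,y+n)$, has profile $(1,0,0)$.

### 1.2 Previous results

Brotherston, Gorogiannis and Kanovich [BGK] proved that biabduction is NP-complete when $a=r=0$. For unrestricted $B$ they proved $\Pi_2^P$-hardness and gave no upper bound. For entailment with $a=r=0$ they proved $\Pi_2^P$-hardness and membership in $\Pi_1^{\rm EXP}=\mathrm{coNEXP}$. They named the absence of disjunction as the obstacle to a better lower bound.

Later work includes the following.

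- Kimura and Tatsuta [KT] proved entailment decidable when array lengths in $B$ do not depend on bound variables.
- Brotherston and Kanovich [BK] studied entailment without arrays. It is $\Pi_2^P$-complete for difference constraints, and coNEXP-complete when pure formulas may be arbitrary Boolean combinations.
- Su, Wu and Sighireanu [SWS] extended the quantifier-free satisfiability and entailment bounds to heap lists.
- Reynolds, Iosif and Serban [RIS], building on Halpern [Hal], proved undecidability of $\exists^*\forall^*$ separation logic with arithmetic and unrestricted Boolean connectives.

I know of no later bound for quantified ASL biabduction, and of no earlier undecidability result for ASL symbolic heaps.

### 1.3 New results

The class $\Sigma_k^{\rm EXP}$ is defined by $k$ alternating quantifiers over exponentially long strings, starting with $\exists$, followed by an exponential-time test [Haa]. "Exponential" always means $2^{n^{O(1)}}$, where $n$ is the input size. Thus $\Sigma_1^{\rm EXP}=\mathrm{NEXP}$. The class $\Pi_k^{\rm EXP}$ is dual. RE denotes the recursively enumerable sets.

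**Theorem 1.** *Fix $a,p,r\in\mathbb N\cup\{\infty\}$. For quantifier-free $A$, and $B$ of profile $(a,p,r)$, the two problems are complete for the following classes.*

| | biabduction, $a=0$ | biabduction, $a=1$ | biabduction, $a\ge2$ | entailment, any $a$ |
|---|---|---|---|---|
| $r=0,\ p\le1$ | NP [BGK] | NEXP | $\Sigma_2^{\rm EXP}$ | coNEXP |
| $r=0,\ p\ge2$ | NP [BGK] | NEXP | RE | coNEXP |
| $r=1,\ p=0$ | NEXP | $\Sigma_3^{\rm EXP}$ | RE | $\Pi_2^{\rm EXP}$ |
| $r\ge1,\ p+r\ge2$ | RE | RE | RE | coRE |

The two NP entries, and the coNEXP upper bound for $a=0$, are from [BGK]. Everything else is new. The theorem extends their decidability result to every profile where an extension is possible.

**Theorem 2.** *Suppose $B$ contains no disequation. In the first three rows, biabduction is NP-complete if $a=r=0$ and NEXP-complete otherwise. In the last row it remains RE-complete.*

**Theorem 3.** *With quantifiers allowed in both $A$ and $B$, biabduction is complete for the level $\Sigma_2^0$ of the arithmetical hierarchy.*

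These theorems concern the existence of solutions. In the decidable cases a solution can be computed, but we do not claim that it is logically weakest. The upper bounds use the fact that $Y$ may contain quantifiers. The new lower bounds hold also if $X$ must be quantifier-free and $Y$ must be $\mathsf{emp}$.

Two facts drive the proofs. Arrays can simulate disjunction, but only over values bounded by the size of the heap (Lemma 9). Cell contents are unbounded, and a conjunction that accepts infinitely many of them can be pumped, up to exceptions caused by disequations (Lemma 8).

## 2. Translation into arithmetic

The *footprint* $D_A$ is the union of the address ranges of the atoms of $A$. Let $O\subseteq D_A$ be the part covered by arrays. Let $\gamma_A$ say that the pure part of $A$ holds, its arrays are nonempty, and its atoms are pairwise disjoint. If a stack satisfies $\gamma_A$, the models of $A$ over that stack correspond to the arbitrary fillings of $O$.

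Write $B=\exists\mathbf z.\,\Pi:F$, and define $D_B$ and $\gamma_B$ in the same way for its body.

**Lemma 4.** *$(A,B)$ has a solution iff there are a stack $s\models\gamma_A$ and a heap $g$ disjoint from $D_A$ such that, whenever $s,h\models A$, some subheap of $h\cup g$ satisfies $B$ under $s$.*

*Proof.* Given a solution, take a model of $A*X$ and let $g$ be the part satisfying $X$.

Conversely, let $D=D_A\cup\operatorname{dom}g$ and $K=|D|+1$. Let $X$ fix the free variables of $A,B$ to their values under $s$, list the cells of $g$, and contain one further array of $K$ cells disjoint from $D$. Let $Y$ be a $*$-conjunction of $K$ arrays with existentially quantified endpoints.

Then $A*X$ is satisfiable. In any of its models, remove a subheap inside $D$ that satisfies $B$. The remainder has at least $K$ cells and is a union of at most $K$ intervals. It therefore splits into exactly $K$ nonempty intervals and satisfies $Y$. ∎

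For given $s,g$, the condition in Lemma 4 is a Presburger sentence with one universal variable per cell of $O$. Hence **biabduction is in RE**, and a solution can be found by search when one exists. Countermodels to an entailment are also finite and checkable, so **entailment is in coRE**.

We now treat both problems together. Let $\mathbf x$ list the free variables of $A$ and $B$. For entailment put $G=\emptyset$. For biabduction, add to $\mathbf x$ a variable $N$ and a variable $y_j$ for each non-floating atom $v_j\mapsto w_j$ of $B$, and put $G=[0,N]\setminus D_A$. Let $\mathbf c$ have one variable $c_j$ for each anchored read.

Define $\mathrm{Fit}(\mathbf x,\mathbf c,\mathbf z)$ as the conjunction of:

1. $\gamma_B$;
2. $D_B=D_A$ for entailment, or $D_B\subseteq[0,N]$ for biabduction;
3. points-to atoms of $A$ and $B$ with equal addresses have equal data;
4. $v_j\in G\Rightarrow w_j=y_j$, for each non-floating atom;
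5. $v_j\in O\Rightarrow w_j=c_j$ for each anchored read, and $v_j\notin O$ for each plain atom.

This is a quantifier-free formula of polynomial size. For item 2 we use an observation of [BGK]. If $U,V$ are unions of intervals, the least element of $U\setminus V$, if any, is a left endpoint of $U$ or the successor of a right endpoint of $V$.

For $g:G\to\mathbb N$, let $\mathrm{Win}(\mathbf x,g)$ mean:

> For all $\mathbf c$ and all $h:O\to\mathbb N$ there is $\mathbf z$ with $\mathrm{Fit}(\mathbf x,\mathbf c,\mathbf z)$ such that every floating atom with address in $O\cup G$ agrees with $h\cup g$.

**Lemma 5.** *Entailment holds iff $\forall\mathbf x\,(\gamma_A\Rightarrow\mathrm{Win}(\mathbf x,\emptyset))$. Biabduction is solvable iff $\exists\mathbf x\,\exists g\,(\gamma_A\wedge\mathrm{Win}(\mathbf x,g))$.*

*Proof.* The condition of Lemma 4 survives enlarging $g$, so we may assume $D_A\cup\operatorname{dom}g=[0,N]$.

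Fix a stack satisfying $\gamma_A$. If two non-floating atoms share an address, or a plain atom has its address in $O$, then both the semantic condition and $\mathrm{Win}$ fail.

Otherwise the non-floating atoms occupy distinct cells, and $\gamma_B$ keeps floating atoms off these cells. The $c_j$ and $y_j$ name the contents of these cells in $O$ and $G$ respectively. The maps $h,g$ give the contents of the other cells. So $\mathrm{Win}$ restates the semantic condition. ∎

## 3. Two tools

### 3.1 Bounding quantifiers

The following estimate is in the style of Weispfenning [Wei] and Haase et al. [HKMMZ]. We prove the form that we need.

Call $S\subseteq\mathbb N^d$ *$L$-simple*, for $L\ge2$, if it is a Boolean combination of half-spaces $\lambda\cdot\mathbf x\le\beta$ and cosets of one lattice $m\mathbb Z^d$, $m\ge1$, such that:

- at most $L$ distinct vectors $\lambda$ occur;
- $m$, all $\beta$, and all entries of the $\lambda$ are integers of absolute value at most $2^L$.

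A Boolean combination of $k$ such sets is $kL$-simple.

**Lemma 6.** *Let $S\subseteq\mathbb N^{d+b}$ be $L$-simple, with $b\ge1$, and let $S'=\{\mathbf x:\exists\mathbf y\ (\mathbf x,\mathbf y)\in S\}\subseteq\mathbb N^d$.*

1. *$S'$ is $(L+b)^{O(b)}$-simple.*
2. *Every $\mathbf x\in S'$ of bit length $\ell$ has a witness $\mathbf y$ of bit length $(L+b+d+\ell)^{O(1)}$.*
3. *If $S$ is given by a Boolean formula of size $n$ over linear inequalities, one can decide $\mathbf x\in S'$ and find a witness in time $2^{n^{O(1)}}\ell^{O(1)}$.*

*Proof.* The set $S$ is a finite union of cells. Each cell is a coset intersected with inequalities in which each $\pm\lambda$ occurs at most once.

In a cell, substitute $\mathbf y=\rho+m\mathbf y'$, where $\rho$ is the residue of $\mathbf y$. We obtain a congruence on $\mathbf x$ and a system $U\mathbf y'\le\beta-V\mathbf x$ that includes $\mathbf y'\ge0$. The rows of $(U\,|\,V)$ come from a list of at most $2L+b$ rows that is common to all cells. A common bound $\Delta$ on the absolute values of the subdeterminants of $U$ has $(L+b)^{O(1)}$ bits.

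We use the proximity theorem [CGST]: if this system has an integer solution, then every real solution lies within $\ell_\infty$-distance $b\Delta$ of an integer solution. Apply it to a vertex of the polyhedron. This gives an integer solution
$$\mathbf y'=U_J^{-1}(\beta-V\mathbf x)_J+\mathbf e/\delta_J,$$
where $J$ is a set of $b$ independent rows, $\delta_J=|\det U_J|$, and $\mathbf e\in\mathbb Z^b$ satisfies $\|\mathbf e\|_\infty\le b\Delta^2$. This proves (2). Trying all cells, all $J$ and all $\mathbf e$ proves (3).

For fixed $J$ and $\mathbf e$, integrality of this vector is a condition on $\mathbf x$ modulo $\delta_J$. Its feasibility, multiplied through by $\delta_J$, is a system of inequalities whose linear parts depend only on $J$ and the row. So at most $(2L+b)^{b+1}$ linear parts occur, and all coefficients and constants have $(L+b)^{O(1)}$ bits. The common modulus $m\prod_J\delta_J$ has $(L+b)^{O(b)}$ bits. This proves (1). ∎

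Call a predicate, depending on an input of size $n$, *easy* if it is $2^{n^{O(1)}}$-simple, has at most exponentially many arguments, and is decidable in time $2^{n^{O(1)}}\ell^{O(1)}$ on arguments of bit length $\ell$. By Lemma 6, existential formulas of polynomial size are easy. So are Boolean combinations of exponentially many uniformly easy predicates, when constructed in exponential time.

**Corollary 7.** *Fix $k$. Consider sentences with $k$ alternating quantifier blocks followed by an easy predicate, where every block except the first has polynomially many variables. Their truth is in $\Sigma_k^{\rm EXP}$ if the first block is existential, and in $\Pi_k^{\rm EXP}$ otherwise.*

*Proof.* By Lemma 6(1), the formula to the right of each block defines a $2^{n^{O(1)}}$-simple set. Apply Lemma 6(2) to these sets or their complements, from the outermost block inwards. Each block can then be restricted to exponential bit length. ∎

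### 3.2 Pumping a read

Chistikov and Haase [CH] showed that quantifiers over systems of linear inequalities are much cheaper than general Presburger quantifiers. We need a related periodicity statement that tolerates disequations.

Let $v\mapsto w$ be a read of $B$, anchored or floating. For a term $t$, write $t^\circ$ for its linear part in $\mathbf z$. A *pump* for this read is a vector $\mathbf d\in\mathbb N^{|\mathbf z|}$ such that:

- $t^\circ(\mathbf d)=0$ whenever $t$ is an address, an array endpoint, or the datum of another atom of $B$;
- $t^\circ(\mathbf d)=t'^\circ(\mathbf d)$ for each equation $t=t'$ of $\Pi$;
- $t^\circ(\mathbf d)\le t'^\circ(\mathbf d)$ for each atom $t\le t'$ or $t<t'$ of $\Pi$;
- the *period* $P=w^\circ(\mathbf d)$ is positive.

This system does not depend on the stack. By Lemma 6, in exponential time we can decide whether a pump exists and find one with $P\le2^{n^{O(1)}}$. Fix such a pump for each read that has one.

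Write the disequations of $\Pi$ as $\delta_l(\mathbf x,\mathbf z)\ne0$ for $1\le l\le q$. Put
$$\kappa_l(\mathbf z)=\max\bigl(0,\lfloor-\delta_l(\mathbf x,\mathbf z)/\delta_l^\circ(\mathbf d)\rfloor\bigr),$$
or $\kappa_l=0$ if $\delta_l^\circ(\mathbf d)=0$. The graph of $\kappa_l$ has a quantifier-free definition of polynomial size.

Fix $\mathbf x$. A set $Z$ of solutions of $\Pi$ is *stable* if, for $\mathbf z\in Z$ and $k\in\mathbb N$, it contains $\mathbf z+k\mathbf d$ whenever this vector solves $\Pi$. A *cover* is a family $\mathbf z_{u,l}$, for $0\le u<P$ and $0\le l\le q$, with
$$w(\mathbf z_{u,0})=u,\qquad w(\mathbf z_{u,l})=u+P\,\kappa_l(\mathbf z_{u,0})\quad(l\ge1).$$

**Lemma 8.** *Fix $\mathbf x$.*

1. *Suppose that on some set of solutions of $\Pi$, the term $w$ takes infinitely many values, while all addresses, endpoints and other data take finitely many. Then the read has a pump.*
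2. *If $\mathbf d$ is a pump and $\mathbf z$ solves $\Pi$, then so does $\mathbf z+k\mathbf d$ for every $k\in\mathbb N\setminus\{\kappa_1(\mathbf z),\dots,\kappa_q(\mathbf z)\}$.*
3. *If $Z$ is stable, then $w$ maps $Z$ onto $\mathbb N$ iff $Z$ contains a cover. In that case every choice of $\mathbf z_{u,0}\in Z$ with $w(\mathbf z_{u,0})=u$ extends to a cover in $Z$.*

*Proof.* (1) Choose an infinite sequence of solutions along which $w$ strictly increases and the other listed terms are constant. Apply Dickson's lemma to $\mathbf z$ together with the slacks of the inequalities of $\Pi$. Some member is dominated by a later one, and their difference is a pump.

(2) Equations and inequalities are preserved. The affine function $k\mapsto\delta_l(\mathbf x,\mathbf z+k\mathbf d)$ is nonzero at $0$, and its only possible root in $\mathbb N$ is $\kappa_l(\mathbf z)$.

(3) If $w$ is onto, every required value has a witness. Conversely, given a cover, the value $u+kP$ is attained at $\mathbf z_{u,l}$ if $k=\kappa_l(\mathbf z_{u,0})$, and at $\mathbf z_{u,0}+k\mathbf d$ otherwise. ∎

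## 4. Upper bounds

Suppose $\gamma_A$ and $\mathrm{Win}(\mathbf x,g)$ hold, and anchored read $j$ has its address in $O$. Take $h=0$, set the other coordinates of $\mathbf c$ to $0$, and let $c_j$ vary. In the resulting witnesses, all addresses and endpoints lie in $D_A\cup G$. Every other datum is $0$, a $y$-variable, a value of $g$, or a datum of $A$. By Lemma 8(1), the read has a pump.

For biabduction we may therefore replace $\gamma_A$ by
$$\mathrm{Pre}(\mathbf x):=\gamma_A\wedge\text{“every anchored read without a pump has its address outside }O\text{”}.$$

We use the following fact, which is immediate from the definitions.

**(†)** Assume $\gamma_A$, and let anchored read $j$ have its address in $O$ and pump $\mathbf d$. If $\mathrm{Fit}(\mathbf x,\mathbf c,\mathbf z)$ holds and $\mathbf z+k\mathbf d$ solves $\Pi$, then $\mathrm{Fit}$ holds at $\mathbf z+k\mathbf d$ with $c_j$ increased by $kP$. The floating atoms keep their addresses and data.

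If the address of read $j$ is outside $O$, then $c_j$ is irrelevant.

### 4.1 No floating read

The data of probes depend only on $\mathbf x$, so $h$ can avoid all of them. Let $\mathrm{Fit}_0$ be $\mathrm{Fit}$ together with "no probe has its address in $O$". Then $\mathrm{Win}(\mathbf x,g)$ is equivalent to
$$\forall\mathbf c\,\exists\mathbf z\ (\mathrm{Fit}_0\wedge\text{the probes in }G\text{ agree with }g).\tag{1}$$

**Entailment** is $\forall\mathbf x,\mathbf c\,[\gamma_A\Rightarrow\exists\mathbf z\,\mathrm{Fit}_0]$. By Corollary 7 it is in coNEXP.

**Biabduction, $a=0$.** One witness suffices. Its probes have distinct addresses, so $g$ can be chosen to match. The problem is $\exists\mathbf x,\mathbf z\,(\gamma_A\wedge\mathrm{Fit}_0)$, which is in NP.

**Biabduction, $p\le1$.** Take $g$ constantly equal to the datum of the probe, if there is one. The problem is $\exists\mathbf x\,\forall\mathbf c\,[\gamma_A\wedge\exists\mathbf z\,\mathrm{Fit}_0]$, which is in $\Sigma_2^{\rm EXP}$.

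**Biabduction, $a=1$.** Let $v\mapsto w$ be the anchored read. Stacks with $v\notin O$ are handled as for $a=0$.

If $\mathrm{Pre}$ holds and $v\in O$, let $Z$ be the set of $\mathbf z$ that satisfy $\mathrm{Fit}_0(\mathbf x,w(\mathbf z),\mathbf z)$ and whose probes in $G$ agree with $g$. It is stable by (†). So (1) holds iff $Z$ contains a cover.

Call a family of witnesses *consistent* if any two probe instances in it with equal addresses have equal data. A suitable $g$ exists iff there is a consistent cover whose members satisfy $\mathrm{Fit}_0(\mathbf x,w(\mathbf z),\mathbf z)$. Indeed, agreement with $g$ and with $A$ implies consistency, and a consistent cover defines $g$ on every cell that it probes in $G$.

The existence of $\mathbf x$ and such a cover is an existential sentence of exponential size. So the problem is in NEXP.

### 4.2 One floating read and no probe

Let $v\mapsto w$ be the floating read. Define
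$$\psi(\mathbf x,\mathbf c,i,u):=\exists\mathbf z\,(\mathrm{Fit}\wedge v=i\wedge w=u),$$
$$\mathrm{Tot}(\mathbf x,\mathbf c,i):=\gamma_A\wedge i\in O\wedge\forall u\,\psi(\mathbf x,\mathbf c,i,u).$$

**The predicate $\mathrm{Tot}$ is easy.** It is $2^{n^{O(1)}}$-simple by Lemma 6(1). To decide it, assume $\gamma_A$ and $i\in O$, and put $Z=\{\mathbf z:\mathrm{Fit}\wedge v=i\}$.

On $Z$, addresses and endpoints are bounded and all other data are fixed. So if the read has no pump, $\mathrm{Tot}$ is false by Lemma 8(1). Otherwise $Z$ is stable. Use Lemma 6(3) to search first for the $\mathbf z_{u,0}$ and then for the $\mathbf z_{u,l}$. By Lemma 8(3), $\mathrm{Tot}$ holds iff all $P(q+1)$ searches succeed.

The values of $h$ are chosen independently at different cells. Hence "for every $h$ there is $i\in O$ with $\psi(\mathbf x,\mathbf c,i,h(i))$" is equivalent, under $\gamma_A$, to $\exists i\,\mathrm{Tot}$.

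**Entailment** is therefore
$$\forall\mathbf x,\mathbf c\ \exists i,u\ \bigl[\gamma_A\Rightarrow\mathrm{Tot}\vee(i\notin O\wedge\psi)\bigr],$$
which is in $\Pi_2^{\rm EXP}$.

**Biabduction** is solvable iff there are $\mathbf x$ satisfying $\mathrm{Pre}$ and a finite partial function $\Theta$, with domain disjoint from $O$, such that
$$\forall\mathbf c\ \exists i\ \Bigl[\mathrm{Tot}(\mathbf x,\mathbf c,i)\ \vee\bigvee_{(j,u)\in\Theta}\psi(\mathbf x,\mathbf c,j,u)\Bigr].\tag{2}$$
In one direction, take $\Theta$ to be $g$ together with the points-to cells of $A$. In the other, let $g$ agree with $\Theta$ on $G$. At a points-to cell of $A$, the formula $\psi$ already forces the correct datum.

If $a=0$, one pair in $\Theta$ suffices and there is no universal quantifier. The problem is in NEXP.

If $a=1$, exponentially many pairs suffice. If the anchored read has its address outside $O$, one pair is enough. Otherwise let $P$ be its period, and say that a pair $(j,u)$ *serves* $c$ if $\psi(\mathbf x,c,j,u)$ holds.

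In each residue class modulo $P$, take the least $c$ served by $\Theta$, if there is one, and keep a pair serving it. By (†) and Lemma 8(2), this pair serves all larger members of the class with at most $q$ exceptions. Keep one more pair for each exception served by $\Theta$. These at most $P(q+1)$ pairs serve everything that $\Theta$ served.

We may thus write $\Theta$ with exponentially many variables in the first existential block. By Corollary 7, the problem is in $\Sigma_3^{\rm EXP}$.

### 4.3 No disequations

Let $q=0$. Let $P_j$ be the period of anchored read $j$, or $1$ if it has no pump. Under $\mathrm{Pre}$, fact (†) shows that in both (1) and (2) it suffices to check $\mathbf c$ in the box $\prod_j[0,P_j)$. This box has exponential size.

For (1), guess $\mathbf x$ and a consistent family with one witness per point of the box. For (2), guess $\mathbf x$, and one $i$ and one pair of $\Theta$ per point. Corollary 7 gives NEXP in both cases.

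## 5. Gadgets for the lower bounds

From now on $N$ is a variable of the instance being constructed. We use the cells $0$ and $1$, a table occupying $[2,2N+4]$, and a work area starting at $2N+5$. The notation $\exists\ldots$ binds all variables except $N$ and $y_1$.

### 5.1 Disjunction

**Lemma 9.** *Let $\varphi$ be a quantifier-free Presburger formula, and let $M=CN$ for a constant $C\ge1$. One can construct in polynomial time an array atom $\mathsf{Work}$, whose endpoints depend only on $N$, and a symbolic heap $\langle\varphi\rangle$ without points-to atoms or disequations, such that*
$$\langle\varphi\rangle\iff\mathsf{Work}\ \wedge\ \varphi\ \wedge\ \text{all variables of }\varphi\text{ are at most }M.$$

*Proof.* Write $\varphi$ using $\wedge$, $\vee$ and atoms $t\le t'$, with $k\ge1$ disjunctions (use $\varphi\vee\varphi$ if necessary). The work area consists of $k$ blocks of $M+2$ cells. Block $j$ starts at $b_j=2N+5+j(M+2)$, for $0\le j<k$.

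For each block use bound variables $\alpha_j\le M+1$ and $\alpha_j'\le1$, and the atoms
$$\mathsf{array}(b_j+\alpha_j,\ b_j+\alpha_j)*\mathsf{array}(b_j+\alpha'_j,\ b_j+\alpha'_j+M).$$
These arrays are disjoint exactly when $(\alpha_j,\alpha_j')$ is $(0,1)$ or $(M+1,0)$. In both cases they fill the block.

Assign a linear expression, its *slack*, to each subformula. The root has slack $0$. The children of a conjunction inherit its slack. If the $j$-th disjunction has slack $S$, its children get $S+\alpha_j$ and $S+M+1-\alpha_j$.

For each atom $t\le t'$ with slack $S$, add the pure constraint $t\le t'+C_tS$, moving negative summands to the other side. Here $C_t$ is the sum of the coefficients and the constant of $t$. Also bound every variable of $\varphi$ by $M$.

A choice of the $\alpha_j$ selects one child of each disjunction. Atoms reached through selected children have slack $0$ and must hold. All other atoms have slack at least $M+1$, so their constraints hold automatically. Hence a valid choice exists iff $\varphi$ is true. ∎

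### 5.2 Tables

Put $\mathsf{Table}=\mathsf{array}(2,2N+4)$. *Entry* $i$, for $0\le i\le N$, is the cell $2i+3$. Define
$$\mathsf{Tab}[i\mapsto w]:=\mathsf{array}(2,2i+2)*(2i+3\mapsto w)*\mathsf{array}(2i+4,2N+4).$$
It holds iff the heap satisfies $\mathsf{Table}$, $i\le N$, and entry $i$ contains $w$. Similarly, define
$$\begin{aligned}\mathsf{Tab}[i\mapsto w,\ j\mapsto w']:={}&\exists l,l'.\ i\le N\wedge j\le N:\ (2i+3\mapsto w)*(2j+3\mapsto w')\\&*\mathsf{array}(2,2l+2)*\mathsf{array}(2l+4,2l'+2)*\mathsf{array}(2l'+4,2N+4).\end{aligned}$$
The three arrays force $l<l'\le N$ and cover the whole table except entries $l,l'$. So this formula says that the heap is a table with distinct entries $i,j$ containing $w,w'$.

### 5.3 A universal choice

For a variable $y$ and a formula $\varphi$, and with fresh variables $c,k,b,y'$, define
$$\mathsf{Pick}(y):=\ c+k\ne N+b\ \wedge\ y\le c\ \wedge\ y'\le k,$$
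$$\varphi^y:=\ b=0\ \vee\ (y+y'=N\wedge\varphi).$$

- **(P1)** If $c+k\ne N$, both formulas hold with $b=y=y'=0$, whatever the other variables are.
- **(P2)** If $c+k=N$, both hold iff $b\ne0$, $y=c$, $y'=k$ and $\varphi$ holds.

Thus, when $c$ and $k$ come from arbitrary cell contents, $\varphi$ is tested at every $y\in[0,N]$. The variables $c,k$ do not occur in $\varphi^y$, so $\langle\varphi^y\rangle$ does not bound them. This is the only place where our instances contain a disequation.

### 5.4 Exact footprints

In every biabduction instance below with quantifier-free $A$, the footprint of $B$ depends only on $N$ and contains that of $A$. By Lemma 4, such an instance is solvable iff there are a stack satisfying $\gamma_A$ and a filling of $D_B\setminus D_A$ such that $B$ holds for every filling of the arrays of $A$. In that case we may take $X$ quantifier-free and $Y=\mathsf{emp}$.

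## 6. Lower bounds in the exponential hierarchy

We use the residue coding of Grädel [Grä] and Haase [Haa], in a form where one variable $N$ bounds all the others.

**Lemma 10.** *Let $\mathcal L$ belong to one of the classes below. From a word one can compute in polynomial time a number $H\ge2$ and a quantifier-free formula $\theta(N,\mathbf y,e,\mathbf u)$ such that the word is in $\mathcal L$ iff the corresponding sentence holds. Here $D:=\exists\mathbf u\le N.\,\theta$, and the ranges are $N\ge H$, $\ y_j\le N$, $\ e<H$.*

| class | sentence |
|---|---|
| coNEXP | $\forall N,y_1\ D$ (without $e$) |
| NEXP | $\exists N,y_1\ \forall e\ D$ |
| $\Pi_2^{\rm EXP}$ | $\forall N,y_1\ \exists y_2\ \forall e\ D$ |
| $\Sigma_2^{\rm EXP}$ | $\exists N,y_1\ \forall y_2\ \forall e\ D$ |
| $\Sigma_3^{\rm EXP}$ | $\exists N,y_1\ \forall y_2\ \exists y_3\ \forall e\ D$ |

*In the last four cases, $D$ is true whenever $e=0$.*

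*Proof.* First let $\mathcal L$ be in NEXP, $\Pi_2^{\rm EXP}$ or $\Sigma_3^{\rm EXP}$, with $k=1,2,3$ quantifiers respectively. The last quantifier is existential.

The succinct Cook–Levin construction ([Pap, Ch. 20]; see also [Haa]) gives, in polynomial time, a number $m$ in unary and a circuit listing $2^m$ clauses. Each clause has three literals over Boolean variables $T_j(i)$, where $1\le j\le k$ and $i<2^m$. The word is in $\mathcal L$ iff all clauses hold under the corresponding prefix $Q_1T_1\cdots\exists T_k$. The tableau variables belong to the last block.

*Coding.* By Ingham's theorem [Ing], there is a constant $i_0\ge1$ such that every interval $I_i=[(i+i_0)^3,(i+i_0+1)^3)$ contains a prime. Put $E=(2^m+i_0)^3$ and $H=E^4+1$. Define three properties.

- $\mathrm{Lg}$: every number in $[1,E]$ divides $N$.
- $\mathrm{Co}_j$: for each $i<2^m$, any two primes in $I_i$ both divide $y_j$ or both fail to. Such a $y_j$ *codes* the table $T_j$ with $T_j(i)=1$ iff these primes divide it.
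- $\mathrm{Sat}$: for every clause, and every choice of primes from the intervals of its three variables, the clause is true when $T_j(i)$ is read as "the chosen prime divides $y_j$".

For codes, $\mathrm{Sat}$ says exactly that all clauses hold. Every table is coded by a product of distinct primes below $E$. If $\mathrm{Lg}$ holds, this product is at most $N$.

Hence membership in $\mathcal L$ is expressed by the quantifiers over $N,\mathbf y$ in the statement, followed by these matrices. The rows for coNEXP and $\Sigma_2^{\rm EXP}$ are obtained by negating those for the complementary language.

| class | matrix |
|---|---|
| NEXP | $\mathrm{Co}_1\wedge\mathrm{Sat}$ |
| coNEXP | $\neg\mathrm{Co}_1\vee\neg\mathrm{Sat}$ |
| $\Pi_2^{\rm EXP}$ | $\neg\mathrm{Lg}\vee\neg\mathrm{Co}_1\vee(\mathrm{Co}_2\wedge\mathrm{Sat})$ |
| $\Sigma_2^{\rm EXP}$ | $\mathrm{Lg}\wedge\mathrm{Co}_1\wedge(\neg\mathrm{Co}_2\vee\neg\mathrm{Sat})$ |
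| $\Sigma_3^{\rm EXP}$ | $\mathrm{Lg}\wedge\mathrm{Co}_1\wedge(\neg\mathrm{Co}_2\vee(\mathrm{Co}_3\wedge\mathrm{Sat}))$ |

*Definability.* Let $e\in[1,H)$ enumerate $[1,E]^4$ through the base-$E$ digits of $e-1$. Each property $R$ among $\mathrm{Lg},\mathrm{Co}_j,\mathrm{Sat}$ has the form $\forall e\in[1,H)\ \chi_R(e)$. The check $\chi_R$ is computed by a polynomial-size circuit, using [AKS] for primality. Its inputs are the bits of $e$ and the results of tests $\pi\mid y$, where $\pi$ is a component of $e$ and $y$ is $N$ or some $y_j$.

Gates are described by $0/1$ variables. For a test, write $\pi=\sum_l2^l\pi_l$ in binary and use
$$y=\sum_l2^l\mu_l+\rho,\qquad\rho<\pi,\qquad\bigwedge_l\bigl((\pi_l=0\wedge\mu_l=0)\vee(\pi_l=1\wedge\mu_l=\mu)\bigr).$$
These constraints say that $\mu$ and $\rho$ are the quotient and remainder of $y$ by $\pi$.

All auxiliary values are uniquely determined and at most $N$. So both $\chi_R$ and $\neg\chi_R$ have polynomial-size existential definitions with witnesses bounded by $N$.

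In each matrix, replace every $\neg R$ by $\exists e'\in[1,H)\,\neg\chi_R(e')$, and every unnegated $R$ by $\chi_R(e)$. One quantifier $\forall e\in[1,H)$ in front restores the meaning, because $\forall$ commutes with conjunction and with disjunction by a formula not containing $e$. Except for coNEXP, add the disjunct $e=0$ and let $e$ range over $[0,H)$. The result is $D$. ∎

Now use Lemma 9 with $M=N$, and put $\Gamma:=H\le N\wedge y_1\le N$.

**Entailment, profile $(0,0,0)$, is coNEXP-hard.** Take
$$A=\Gamma:\mathsf{Work},\qquad B=\exists\mathbf u.\ \langle\theta\rangle.$$
The entailment says $\forall N,y_1\,D$. No points-to atom occurs. Array lengths do not depend on bound variables, so the bound also applies to the fragment of [KT].

**Biabduction, profiles $(1,0,0)$ and $(0,0,1)$, is NEXP-hard.** Take
$$A=\Gamma:\mathsf{array}(0,0),\qquad B=\exists\ldots\ e<H:\ (0\mapsto Hk+e)*\langle\theta\rangle.$$
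The content of cell $0$ determines $e$, and every $e<H$ arises. So a solution exists iff $\exists N,y_1\,\forall e\,D$. For $(0,0,1)$, replace the address $0$ in $B$ by a bound variable constrained to equal $0$.

**Entailment, profile $(0,0,1)$, is $\Pi_2^{\rm EXP}$-hard.** Take
$$A=\Gamma:\mathsf{Table}*\mathsf{Work},\qquad B=\exists\ldots\ e<H:\ \mathsf{Tab}[y_2\mapsto Hk+e]*\langle\theta\rangle.$$
Fix $N,y_1$. If some $y_2$ satisfies $\forall e\,D$, then $B$ holds for every table. Otherwise, put in each entry $y_2$ a value $e<H$ that falsifies $D$. This is a countermodel.

**Biabduction, profile $(2,0,0)$, is $\Sigma_2^{\rm EXP}$-hard.** Take $A=\Gamma:\mathsf{array}(0,1)$ and
$$B=\exists\ldots\ e<H\wedge\mathsf{Pick}(y_2):\ (0\mapsto c)*(1\mapsto Hk+e)*\langle\theta^{y_2}\rangle.$$
The two cells determine $(c,k,e)$, which ranges over all of $\mathbb N^2\times[0,H)$. By (P1) and (P2), $B$ holds for all contents iff $\forall y_2\,\forall e\,D$.

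**Biabduction, profile $(1,0,1)$, is $\Sigma_3^{\rm EXP}$-hard.** Take $A=\Gamma:\mathsf{array}(0,0)*\mathsf{Table}$ and
$$B=\exists\ldots\ e<H\wedge\mathsf{Pick}(y_2):\ (0\mapsto c)*\mathsf{Tab}[y_3\mapsto Hk+e]*\langle\theta^{y_2}\rangle.$$
Fix $c$. Then $B$ holds for all tables iff one entry $y_3$ works for all $(k,e)$. If $c>N$, this is automatic by (P1). If $c\le N$, only $k=N-c$ matters, and by (P2) the condition is $\exists y_3\,\forall e\,D$ with $y_2=c$.

In the biabduction instances, $A$ is clearly satisfiable, and $B$ is satisfiable with $e=0$ or $b=0$.

## 7. Undecidability

### 7.1 Machines as piecewise affine maps

We use the classical coding of Minsky [Min] and Conway [Con]. Consider deterministic register machines with increment, test-and-decrement and halt instructions. Halting from empty registers is RE-complete. The existence of initial register contents from which the machine does not halt is $\Sigma_2^0$-complete.

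Add a register that is incremented before every original instruction. An infinite run then visits infinitely many configurations.

Let the states be $0,\dots,K-1$, with $K\ge2$ and initial state $\ell_0$. Assign a different prime to each register. The number $Km+\ell$, with $m\ge1$, represents state $\ell$, each register holding the exponent of its prime in $m$.

Let $f:\mathbb N\to\mathbb N$ perform one step, with $f(i)=0$ if $i<K$ or if $i$ represents a halting state. Its graph is $\exists u\,\mathrm{Step}(i,i',u)$, where $\mathrm{Step}$ is the disjunction of the following cases. Here $\pi$ is the prime of the register used at state $\ell$, and $\ell',\ell''$ are the successor states.

- Small numbers: $i<K\wedge i'=0$.
- Halt: $i=Ku+\ell\wedge i'=0$.
- Increment: $u\ge1\wedge i=Ku+\ell\wedge i'=K\pi u+\ell'$.
- Decrement: $u\ge1\wedge i=K\pi u+\ell\wedge i'=Ku+\ell'$.
- Register empty, for each $0<\rho<\pi$: $\ i=K(\pi u+\rho)+\ell\wedge i'=K(\pi u+\rho)+\ell''$.

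There is always a witness $u\le i$, and $f(i)\le Ci$ for a computable constant $C\ge1$. We use Lemma 9 with $M=CN$, so its bounds are harmless when $i\le N$.

Put $\sigma_n=K(n+1)+\ell_0$. If the machine halts from $\sigma_n$, the orbit of $\sigma_n$ under $f$ is finite and contains $0$. Otherwise the orbit is infinite and avoids $0$. Write $\sigma=\sigma_0$.

### 7.2 Profiles $(0,1,1)$ and $(0,0,2)$

Let $A_0=\mathsf{Tab}[\sigma\mapsto0]*\mathsf{Work}$. For a condition $\varepsilon$ on $i$ and $i'$, define
$$B_\varepsilon=\exists\ldots\ \beta\le v:\ \mathsf{Tab}[i\mapsto0,\ j\mapsto v]*\bigl\langle\mathrm{Step}(i,i',u)\wedge(\varepsilon\vee(j=i'\wedge\beta=1))\bigr\rangle.$$
It has one probe, one floating read and no disequation. It is satisfiable with $N=1$, $i=1$, $j=0$.

In a model of $A_0$, let $Z\subseteq[0,N]$ be the set of entries containing $0$. Every $Z$ containing $\sigma$ arises in this way. The model satisfies $B_\varepsilon$ iff
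$$\text{some }i\in Z\text{ satisfies }\varepsilon\text{ (with }i'=f(i)\text{) or has }f(i)\in[0,N]\setminus Z.\tag{3}$$
For the first alternative, take $\beta=0$ and any $j\ne i$. Such an entry exists because $N\ge\sigma\ge1$.

**Entailment.** Let $\varepsilon$ be $i'>N$. Then (3) fails iff $Z$ is closed under $f$. So a countermodel exists iff the orbit of $\sigma$ is finite, that is, iff the machine halts. Entailment is coRE-hard.

**Biabduction.** Let $\varepsilon$ be $i=0$. The footprints of $A_0$ and $B_\varepsilon$ coincide. So a solution exists iff, for some $N\ge\sigma$, every $Z\ni\sigma$ satisfies (3).

If the machine halts, choose $N$ above the orbit. The orbit starts in $Z$, and it either leaves $Z$ or reaches $0$ inside $Z$. So (3) holds. If the machine does not halt, then for every $N$ the intersection of the orbit with $[0,N]$ violates (3). Biabduction is RE-hard.

For profile $(0,0,2)$, replace the datum $0$ of the probe by a bound variable constrained to equal $0$.

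### 7.3 Biabduction for profiles $(2,0,1)$ and $(2,2,0)$

Here the antiframe $X$ has to supply the table. Let $A=(\sigma\le N):\mathsf{array}(0,1)$, and define
$$B_1=\exists\ldots\ \mathsf{Pick}(i):\ (0\mapsto c)*(1\mapsto k)*\mathsf{Tab}[j\mapsto v]*\langle\varphi_1^{\,i}\rangle,$$
$$B_2=\exists\ldots\ \mathsf{Pick}(i):\ (0\mapsto c)*(1\mapsto k)*\mathsf{Tab}[j\mapsto0,\ j'\mapsto1]*\langle\varphi_2^{\,i}\rangle,$$
where
$$\varphi_1=\mathrm{Step}(i,i',u)\wedge\bigl((j=i\wedge v=0\wedge i\ne\sigma)\vee(j=i'\wedge v=1)\bigr),$$
$$\varphi_2=\mathrm{Step}(i,i',u)\wedge\bigl((j=i\wedge i\ne\sigma)\vee j'=i'\bigr).$$
Both $B_1$ and $B_2$ are satisfiable by (P1).

Suppose either instance has a solution. By §5.4 and (P2), there are $N\ge\sigma$ and one table such that, for every $i\le N$,
$$(i\ne\sigma\text{ and entry }i\text{ is }0)\quad\text{or}\quad(f(i)\le N\text{ and entry }f(i)\text{ is }1).\tag{4}$$
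Then $\{\sigma\}\cup\{i:\text{entry }i\text{ is }1\}$ is finite and closed under $f$. So the machine halts.

Conversely, suppose it halts. Take $N$ strictly above the orbit. Put $1$ in the entries on the orbit and $0$ in the others. Then (4) holds, and it supplies witnesses when $c+k=N$. Any table access not prescribed by (4), including those in case (P1), can use entry $N$ for the value $0$ or entry $\sigma$ for the value $1$. So both instances are solvable, and both profiles are RE-hard.

### 7.4 Proof of Theorems 1 and 2

Hardness passes to larger profiles. Every entry of the table in Theorem 1 dominates a profile with the matching lower bound:

| problem | class | profiles | source |
|---|---|---|---|
| biabduction | NP | $(0,0,0)$ | [BGK] |
| biabduction | NEXP | $(1,0,0)$, $(0,0,1)$ | §6 |
| biabduction | $\Sigma_2^{\rm EXP}$ | $(2,0,0)$ | §6 |
| biabduction | $\Sigma_3^{\rm EXP}$ | $(1,0,1)$ | §6 |
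| biabduction | RE | $(0,1,1)$, $(0,0,2)$, $(2,0,1)$, $(2,2,0)$ | §7.2, §7.3 |
| entailment | coNEXP | $(0,0,0)$ | §6 |
| entailment | $\Pi_2^{\rm EXP}$ | $(0,0,1)$ | §6 |
| entailment | coRE | $(0,1,1)$, $(0,0,2)$ | §7.2 |

The matching upper bounds are in §2, §4.1 and §4.2. This proves Theorem 1.

For Theorem 2, the additional upper bound is §4.3. The NP-hard instances of [BGK], our NEXP-hard instances and the instances of §7.2 contain no disequation. ∎

### 7.5 Proof of Theorem 3

Satisfiability is decidable and entailment is in coRE. So the existence of $X,Y$ is a $\Sigma_2^0$ statement.

For hardness, take $A_0$ and $B_\varepsilon$ from §7.2 with $\varepsilon=(i'>N)$. Replace $\sigma$ by the term $\sigma_n$, where $n$ is a free variable. Add a fresh variable $d$ to all addresses and array endpoints, obtaining $A_0^{+d}$ and $B_\varepsilon^{+d}$. Define
$$A=\exists d,N.\ (0\mapsto d)*(1\mapsto N)*A_0^{+d},\qquad B=\exists d,N.\ (0\mapsto d)*(1\mapsto N)*B_\varepsilon^{+d}.$$
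Both formulas are satisfiable.

Suppose the machine does not halt from some $\sigma_{n_0}$. By §7.2, $X=(n=n_0):\mathsf{emp}$ and $Y=\mathsf{emp}$ form a solution.

Suppose instead that it halts from every $\sigma_n$, and that $(X,Y)$ is a solution. From a model of $A*X$, obtain $s,g\models X$ with $0,1\notin\operatorname{dom}g$. Choose $d$ above $\operatorname{dom}g$, and $N$ above the orbit of $\sigma_{s(n)}$. Let $h$ be a model of $A$ with these $d,N$ whose zero entries are exactly that orbit.

Then $s,h\cup g\models A*X$, so some subheap of $h\cup g$ satisfies $B$. Cells $0$ and $1$ force $B$ to use the same $d$ and $N$, and hence the same table. So (3) holds. This is impossible, because the orbit is closed under $f$.

Thus a solution exists iff the machine fails to halt from some $\sigma_n$. Every choice of initial register contents is represented by some $n+1$, so this condition is $\Sigma_2^0$-hard. ∎
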